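\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{pgfplots}
\pgfplotsset{compat=1.17}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prop}{\mathrm{prop}}
\newcommand{\mms}{\mathrm{mms}}
\newcommand{\usw}{\mathrm{usw}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\epsilon}{\varepsilon}

\title{Closing the Divisibility Gap:\\ $(1-1/e)$-Fair Online Class Matching with Indivisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
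In online class matching, agents are divided into classes, items arrive one at a time, and each item must be matched on arrival in a way that is fair to every class. For divisible items, a non-wasteful algorithm can guarantee a $1-\frac1e$ approximation of both class envy-freeness (CEF) and class proportionality (CPROP). For indivisible items, the best known guarantees are $\frac12$ for CEF and $0.593$ for CPROP, attained by different algorithms. The known tradeoffs between CEF and utilitarian social welfare (USW) show a similar gap.

We close these gaps with one randomized algorithm. For every $\gamma\in[0,1]$, it matches indivisible items non-wastefully and is simultaneously $(1-e^{-\gamma})$-CEF, $(1-e^{-\gamma})$-CPROP and $(1-\frac{e^{\gamma-1}}{1+\gamma})$-USW. At $\gamma=1$ it gives the first CEF guarantee above $\frac12$ for indivisible items, and it shows that the optimal ratio for proportionality and for maximin share fairness is exactly $1-\frac1e$. The same ratio is optimal for envy toward coalitions of classes, and no deterministic non-wasteful algorithm has a better CEF ratio even with divisible items. The algorithm is a version of RANKING. For each item, the classes divide the \emph{probability space of the ranks} by a competitive equilibrium from equal incomes. It runs in polynomial time at a loss of $\epsilon$, and its fairness guarantees extend to weighted agents and unequal entitlements.
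\end{abstract}

\section{Introduction}

A food bank receives donations over time and must pass each one to an organization that can use it. The organizations serve different communities, and no community should be neglected. Hosseini, Huang, Igarashi and Shah~\cite{HHIS} modeled such problems as \emph{online class matching}. This is online bipartite matching in which the offline agents are partitioned into $k$ classes, and fairness is measured between classes. An algorithm is $\alpha$-\emph{class envy-free} ($\alpha$-CEF) if every class obtains at least $\alpha$ times the size of the best matching it could form with the items of another class. It is $\alpha$-\emph{class proportional} ($\alpha$-CPROP) if every class obtains at least $\alpha$ times its proportional share. Efficiency is measured by the size of the matching, called the \emph{utilitarian social welfare} (USW), and by \emph{non-wastefulness}, which forbids discarding an item that an unmatched agent likes.

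When welfare is the only objective, it does not matter whether items can be split. Water-filling achieves the optimal ratio $1-\frac1e$ for divisible items~\cite{KP}, and the randomized RANKING algorithm of Karp, Vazirani and Vazirani~\cite{KVV} achieves the same ratio for indivisible items.

\paragraph{The divisibility gap.}
No such equivalence was known for fairness. For divisible items, the Equal-Filling algorithm of~\cite{HHIS} is non-wasteful, $(1-\frac1e)$-CEF and $(1-\frac1e)$-CPROP. For indivisible items, rounding this algorithm gives $0.593$-CPROP and no known bound on envy~\cite{HHIS}. The best CEF guarantee of a non-wasteful algorithm is $\frac12$, due to Hajiaghayi et al.~\cite{HJSSS}. Recently, Borst and Springer~\cite{BS} gave algorithms that trade fairness against welfare through a parameter $\gamma\in[0,1]$. At welfare ratio $1-\frac{e^{\gamma-1}}{1+\gamma}$, they obtain $(1-e^{-\gamma})$-CEF for divisible items and $\frac\gamma2$-CEF for indivisible items. They call the difference the divisibility gap, and they list improving the bound $\frac\gamma2$ as an open problem. All three papers thus leave the following question.

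\begin{quote}
\emph{Can a randomized algorithm for indivisible items match the fairness that these algorithms achieve by splitting items?}
\end{quote}

\subsection{Our Contributions}
We show that it can, for envy and proportionality at once and for every $\gamma$.

\paragraph{1. Divisible guarantees for indivisible items.}
Our algorithm, \textbf{Market Ranking}, draws one random rank per agent, as RANKING does. The rank determines a bid, which is scaled by a multiplier that depends on the agent's class and on the arriving item. The highest bidder receives the item.

\begin{theorem}[Informal---Indivisible Matching]
For every $\gamma\in[0,1]$, Market Ranking is non-wasteful and simultaneously $(1-e^{-\gamma})$-CEF, $(1-e^{-\gamma})$-CPROP and $\left(1-\frac{e^{\gamma-1}}{1+\gamma}\right)$-USW.
\end{theorem}

At $\gamma=1$, this raises CEF from $\frac12$ and CPROP from $0.593$ to $1-\frac1e\approx0.632$. At $\gamma=0.7915$, all three ratios exceed $0.546$. Figure~\ref{fig:curve} shows the whole curve. The guarantee also holds for the class maximin share (CMMS), and for \emph{strict} CEF, in which a class compares itself with the average bundle of any coalition of other classes.

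\paragraph{2. Optimality of $1-1/e$.}
For several fairness notions the resulting ratio cannot be improved.

\begin{theorem}[Informal---Optimal Ratios]
The best ratio of a randomized non-wasteful algorithm is exactly $1-\frac1e$, whether items are divisible or not, for each of the following:
\begin{enumerate}
\item CPROP and CMMS, for every number of classes;
\item strict CEF, when the number of classes is unrestricted;
\item CEF of the expected matching, for two classes.
\end{enumerate}
\end{theorem}

The upper bound in the first item is the classical one~\cite{KVV,HHIS}, and our contribution is the algorithm that meets it. The upper bound in the third item holds for any number $k\ge2$ of classes. It implies that no deterministic non-wasteful algorithm for divisible items has a better CEF ratio than Market Ranking. We do not determine the optimal ratio of randomized algorithms for ordinary CEF; see Section~\ref{sec:discuss}.

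\paragraph{Techniques.}
An algorithm for indivisible items must randomize twice, over the class and over the agent within the class. If the class is chosen uniformly with fresh randomness, the two losses compound and $1-\frac1e$ is out of reach for CPROP (Proposition~\ref{prop:uniform}). If the choice of class reacts freely to earlier outcomes, then each class faces an input that depends on its own ranks, and the analysis of RANKING no longer applies.

We let the choice react to the \emph{distribution} of earlier outcomes. When an item arrives, each class has a value for it under each possible rank vector, determined by its best-ranked unmatched neighbor. We regard the space of rank vectors as a divisible good, give every class the same budget, and compute a market equilibrium. The item goes to the class that bought the rank vector that was actually drawn. The equilibrium is described by one multiplier per class, and the multipliers do not depend on the realized ranks. This preserves the monotonicity on which the analysis of RANKING rests.

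To bound envy, we build a dual solution separately for each rank vector, which lets it depend on the random bundle of the envied class. In the dual solution of class $i$, an item costs at most its price divided by the multiplier of class $i$. On each item, the envied class spends no more than class $i$ in expectation. Hence class $i$ can pay for the envied bundle out of its own gains.

\paragraph{Organization.}
Sections~\ref{sec:rw} and~\ref{sec:prelim} cover earlier work and the model. Section~\ref{sec:main} analyzes Market Ranking and proves the first two optimality statements. Section~\ref{sec:mean} proves the third, and Section~\ref{sec:discuss} lists open questions. The appendix contains the polynomial-time implementation and the extension to weights and unequal shares.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{axis}[width=0.72\textwidth,height=0.42\textwidth,
xlabel={CEF ratio},ylabel={USW ratio},
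xmin=0,xmax=0.7,ymin=0.5,ymax=0.645,
xtick={0,0.25,0.5,0.6321},xticklabels={$0$,$0.25$,$0.5$,$1-\frac1e$},
ytick={0.5,0.55,0.6,0.6321},yticklabels={$0.5$,$0.55$,$0.6$,$1-\frac1e$},
grid=major,major grid style={gray!25},
legend pos=south west,legend cell align=left,legend style={font=\small}]
\addplot[domain=0:1,samples=100,very thick,blue] ({1-exp(-x)},{1-exp(x-1)/(1+x)});
\addlegendentry{Market Ranking}
\addplot[domain=0:1,samples=100,very thick,dashed,black] ({x/2},{1-exp(x-1)/(1+x)});
\addlegendentry{Hybrid Ranking}
\end{axis}
\end{tikzpicture}
\caption{Guarantees for indivisible items. The dashed curve is the guarantee of Hybrid Ranking~\cite{BS}. The solid curve is ours, and it coincides with the curve obtained in~\cite{BS} for divisible items.}
\label{fig:curve}
\end{figure}

\section{Related Work}\label{sec:rw}

\paragraph{Online Matching.}
RANKING is due to Karp, Vazirani and Vazirani~\cite{KVV}. Aggarwal et al.~\cite{AGKM} extended it to weighted agents by multiplying each weight by $1-e^{x-1}$, where $x$ is the agent's rank. We use the randomized primal-dual analysis of Devanur, Jain and Kleinberg~\cite{DJK}, which Eden et al.~\cite{EFFS} interpreted in terms of prices and utilities. In these works the weights are fixed by the input. Our multipliers are chosen by the algorithm and change from item to item.

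A different route to integral matchings is to round a fractional algorithm online, for example by online correlated selection~\cite{FHTZ,GHHNYZ} or correlated exponential clocks~\cite{HPYZ}. Lossless rounding is impossible in general, though it is possible for some structured algorithms~\cite{BNW}. In the related problem of budgeted allocation, indivisibility provably pushes the optimal ratio below $1-\frac1e$~\cite{PZ}. We arrived at our multipliers through the minimax viewpoint of Kesselheim et al.~\cite{KMPS}, as posterior probabilities of the class that the adversary will examine. The proofs below are direct and do not use minimax.

\paragraph{Fair Division.}
Competitive equilibrium from equal incomes is a classical way to obtain envy-free allocations~\cite{Varian}, and for linear utilities it is computed by the program of Eisenberg and Gale~\cite{EG}. Weller~\cite{Weller} proved that it exists when the good is a measurable space. Gao and Kroer~\cite{GK} developed the corresponding convex programs, and Lemma~\ref{lem:market} is an instance of their dual program. Equilibrium multipliers have also been learned online for additive valuations and stochastic arrivals~\cite{GKP}. There the goods of the market are item types. Our arrivals are adversarial, and our goods are the outcomes of the algorithm's own coins. Comparing an agent with the average bundle of a coalition goes back to Zhou~\cite{Zhou}. Envy between classes in offline matching was introduced by Benabbou et al.~\cite{BCEZ}.

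\paragraph{Fair Online Matching.}
Hosseini et al.~\cite{HHIS} showed that for deterministic non-wasteful algorithms and indivisible items, $\frac12$ is the optimal ratio for CMMS and for CEF up to one item. Their randomized $0.593$-CPROP algorithm uses the rounding scheme of~\cite{GHHNYZ}, and they also discuss a class-aware variant of RANKING. Hajiaghayi et al.~\cite{HJSSS} proved that choosing a random class and then a random agent is $\frac12$-CEF and $\frac12$-CPROP. For non-wasteful algorithms, they gave CEF upper bounds of $0.761$ in the randomized indivisible setting and $0.677$ in the deterministic divisible setting. The latter improved the bound $\frac34$ of~\cite{HHIS}, and Theorem~\ref{thm:mean-ub} lowers it to $1-\frac1e$.

The closest work is that of Borst and Springer~\cite{BS}. We take two ideas from it: enforcing fairness only below a threshold $\gamma$, and the gain-sharing function used in Lemma~\ref{lem:usw}. Their Hybrid Ranking algorithm treats all ranks below $\gamma$ alike and picks an eligible class uniformly. The new ingredient here is the market that replaces this rule, together with its analysis.

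\section{Preliminaries}\label{sec:prelim}

An instance is a bipartite graph $G=(N,M,E)$ with $n$ agents $N$ and a finite set of items $M$. Agent $a$ \emph{likes} item $o$, or is a neighbor of $o$, if $(o,a)\in E$. The agents and their partition into nonempty classes $N_1,\dots,N_k$ are known in advance. The items and their number are not. Each item reveals its neighbors on arrival and must be assigned at once.

\paragraph{Matchings.}
A fractional matching $X=(x_{o,a})$ is a nonnegative vector supported on $E$ in which every item and every agent has total load at most $1$. An agent of load $1$ is \emph{saturated}. With divisible items the algorithm may output any fractional matching, and with indivisible items $X$ must be integral. The \emph{bundle} of class $j$ is the vector $y_j\in[0,1]^M$ given by $(y_j)_o=\sum_{a\in N_j}x_{o,a}$. We write $y_0=\one-\sum_{j\in[k]} y_j$ for the unassigned part. For integral $X$, the set of items matched into class $j$ is $Y_j$.

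\paragraph{Valuations.}
The value of class $i$ is $V_i(X)=\sum_o (y_i)_o$. Its \emph{optimistic valuation} $V_i^*(y)$ of $y\in[0,1]^M$ is the maximum size of a fractional matching into $N_i$ that uses at most $y_o$ of each item $o$. This function is nondecreasing and concave. We bound it by weak duality.

\begin{proposition}\label{prop:dual}
Let $\pi\in\mathbb{R}_{\ge0}^{N_i}$ and $z\in\mathbb{R}_{\ge0}^M$ satisfy $\pi_a+z_o\ge\alpha$ for every edge $(o,a)$ with $a\in N_i$. Then $\alpha V_i^*(y)\le\sum_{a\in N_i}\pi_a+\sum_{o\in M}y_oz_o$ for every $y\in[0,1]^M$.
\end{proposition}
\begin{proof}
Take a matching attaining $V_i^*(y)$, multiply the inequality of each edge by its load, and sum.
\end{proof}

\paragraph{Notions of Fairness \& Efficiency.}
The \emph{proportional share} of class $i$ is $\prop_i=\max_X\min_{j\in[k]}V_i^*(y_j)$, where $X$ ranges over fractional matchings. The \emph{maximin share} $\mms_i$ is the same maximum over integral matchings. Bounding the minimum by the average and using concavity gives
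\begin{equation}\label{eq:prop}
\mms_i\le\prop_i\le V_i^*(\one/k).
\end{equation}

\begin{definition}
An algorithm with output $X$ is
\begin{itemize}
\item $\alpha$-CEF if $\EE[V_i(X)]\ge\alpha\,\EE[V_i^*(y_j)]$ for all $i\ne j$;
\item strictly $\alpha$-CEF if $\EE[V_i(X)]\ge\alpha\,\EE\big[V_i^*\big(\frac1{|S|}\sum_{j\in S}y_j\big)\big]$ for all $i$ and nonempty $S\subseteq[k]\setminus\{i\}$;
\item $\alpha$-CPROP if $\EE[V_i(X)]\ge\alpha\,\prop_i$ for all $i$, and $\alpha$-CMMS if this holds with $\mms_i$ in place of $\prop_i$;
\item $\alpha$-USW if $\usw(X)=\sum_iV_i(X)$ has expectation at least $\alpha\,\OPT$, where $\OPT$ is the size of a maximum matching.
\end{itemize}
It is non-wasteful if, with probability one, every item that is not fully assigned has only saturated neighbors. Each condition must hold on every instance.
\end{definition}

\paragraph{Randomized algorithms.}
As in~\cite{HHIS,HJSSS,BS}, the instance is fixed before the algorithm tosses its coins, and expectations are over these coins. We call an algorithm \emph{$\alpha$-mean-CEF} if its expected matching is $\alpha$-CEF, that is, if $\EE[V_i(X)]\ge\alpha V_i^*(\EE[y_j])$ for all $i\ne j$. By Jensen's inequality this implies $\alpha$-CEF. For deterministic algorithms the two notions coincide.

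\section{Fairness and Efficiency in Indivisible Matching}\label{sec:main}

\subsection{Market Ranking}
All fairness guarantees of the algorithm follow from one inequality.

\begin{theorem}\label{thm:main}
For every $\gamma\in[0,1]$, there is a non-wasteful randomized online algorithm for indivisible items that is $\left(1-\frac{e^{\gamma-1}}{1+\gamma}\right)$-USW and satisfies
\begin{equation}\label{eq:main}
\EE[V_i(X)]\ \ge\ (1-e^{-\gamma})\cdot\EE\Big[V_i^*\Big(y_0+\sum_{j\in[k]}q_jy_j\Big)\Big]
\end{equation}
for every class $i$ and every probability vector $q$ on $[k]$. In particular, it has ratio $1-e^{-\gamma}$ for CEF, strict CEF, CPROP and CMMS.
\end{theorem}

Throughout this subsection, let $\alpha=1-e^{-\gamma}$ and $\delta=1-\frac{e^{\gamma-1}}{1+\gamma}$. The \emph{base bid} at rank $x\in[0,1]$ is
\[
b(x)=\max\{0,\,1-e^{x-\gamma}\}.
\]
It decreases strictly from $\alpha$ to $0$ on $[0,\gamma]$, vanishes on $[\gamma,1]$, and satisfies
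\begin{equation}\label{eq:identity}
\int_0^\theta(1-b(x))\,dx+b(\theta)=\alpha\qquad\text{for all }\theta\in[0,\gamma].
\end{equation}
At the start, each agent $a$ draws an independent uniform \emph{rank} $\mu_a\in[0,1]$. We first describe how items are matched for given multipliers, and then how the multipliers are chosen.

\paragraph{The matching rule.}
Each item $o$ has \emph{multipliers} $w_{o,1},\dots,w_{o,k}>0$. An agent $a\in N_i$ \emph{bids} $w_{o,i}\,b(\mu_a)$ on $o$. Its \emph{priority} is the pair $(w_{o,i}\,b(\mu_a),-\mu_a)$, and priorities are compared lexicographically. The item goes to its unmatched neighbor of highest priority, with any remaining tie broken by a fixed order on $N$. A zero bid can win, so the rule is non-wasteful.

For fixed multipliers the run is a function of the rank vector $\mu$. Let $F_o(\mu)$ be the set of neighbors of $o$ that are unmatched when $o$ arrives. Define the \emph{value} of $o$ to class $i$ and the \emph{price} of $o$ by
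\[
v_{o,i}(\mu)=\max_{a\in F_o(\mu)\cap N_i}b(\mu_a),\qquad P_o(\mu)=\max_{i\in[k]}w_{o,i}\,v_{o,i}(\mu),
\]
where an empty maximum is $0$. The price is the winning bid, and it is $0$ if $o$ stays unassigned. The \emph{utility} and the \emph{spending} of class $i$ on $o$ are
\[
u_{o,i}=\EE\big[v_{o,i}\,\one\{o\in Y_i\}\big],\qquad s_{o,i}=w_{o,i}\,u_{o,i}=\EE\big[P_o\,\one\{o\in Y_i\}\big].
\]
Class $i$ is \emph{live} at $o$ if $\EE[v_{o,i}]>0$. A class that is not live spends $0$.

\paragraph{The market.}
When $o$ arrives, the functions $v_{o,i}:[0,1]^N\to[0,1]$ are determined by the items seen so far and the earlier multipliers. Market Ranking chooses the multipliers of $o$ so that \emph{every live class spends exactly $1$}. This computation averages over all rank vectors and never looks at the one that was drawn. All multipliers are therefore deterministic functions of the input.

\begin{lemma}\label{lem:market}
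For any multipliers of the earlier items, there are multipliers for $o$ such that $s_{o,i}=1$ for every live class $i$.
\end{lemma}
\begin{proof}
We drop the subscript $o$. Let $L$ be the set of live classes. Every other class has value $0$ almost surely, and we give it multiplier $1$. Assume $L\ne\emptyset$, and for $w\in(0,\infty)^L$ let
\[
\Phi(w)=\EE\Big[\max_{i\in L}w_iv_i\Big]-\sum_{i\in L}\ln w_i .
\]
This function is continuous and strictly convex, and $\Phi(w)\ge\sum_{i\in L}\big(w_i\EE[v_i]/|L|-\ln w_i\big)$. Each term of this sum is bounded below and tends to infinity as $w_i\to0$ or $w_i\to\infty$. So $\Phi$ has a unique minimizer.

Fix any $w$. A positive tie between two classes requires $w_ib(\mu_a)=w_jb(\mu_{a'})>0$ for some agents $a\ne a'$. This has probability zero, because the ranks are independent and $b$ is injective where it is positive. Hence, almost surely, either all values are zero or a single class attains the maximum and receives $o$. In both cases $\max_{j\in L} w_jv_j$ has partial derivative $v_i\one\{o\in Y_i\}$ with respect to $w_i$. The maximum is $1$-Lipschitz in $w_i$, so dominated convergence gives $\partial\Phi/\partial w_i=u_i-1/w_i$. At the minimizer this is zero, so $w_iu_i=1$.
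\end{proof}

We next state the monotonicity property of RANKING in the form that we need. The proof is the usual one~\cite{KVV,DJK}, which does not require different items to order the agents in the same way. We write $(x,\mu_{-a})$ for the vector $\mu$ with the rank of $a$ replaced by $x$.

\begin{lemma}\label{lem:mono}
Fix any multipliers, a rank vector $\mu$, an edge $(o,a)$ and $x\in[0,1]$. Suppose that the priority at $o$ that $a$ would have with rank $x$ is strictly higher than the priority under $\mu$ of every agent in $F_o(\mu)$. Then $a$ is matched in the run on $(x,\mu_{-a})$.
\end{lemma}
\begin{proof}
Consider the \emph{reduced run}, in which $a$ is deleted and all multipliers and other ranks are kept. We claim that at all times, every agent that is unmatched in the reduced run is unmatched in the run on $\mu$. Suppose this holds before some item, and the run on $\mu$ gives the item to an agent $a'$ that is unmatched in the reduced run. The candidates in the reduced run are a subset of the candidates in the run on $\mu$, and they include $a'$. So the reduced run also chooses $a'$, and the claim follows by induction.

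Now suppose that $a$ is never matched in the run on $(x,\mu_{-a})$. That run then makes the same decisions as the reduced run. Since $a$ is available when $o$ arrives, $o$ goes to an agent $a'\neq a$ whose priority is at least that of $a$ with rank $x$. By the claim $a'\in F_o(\mu)$, which contradicts the hypothesis.
\end{proof}

The welfare guarantee does not depend on the market.

\begin{lemma}\label{lem:usw}
For any fixed multipliers, the matching rule satisfies $\EE[\usw(X)]\ge\delta\cdot\OPT$.
\end{lemma}
\begin{proof}
As in~\cite{BS}, let $g(x)=1-\delta$ for $x\le\gamma$ and $g(x)=e^{x-1}$ for $x>\gamma$. Since $e^{\gamma-1}=(1+\gamma)(1-\delta)$, we have
\begin{equation}\label{eq:g}
\int_0^rg(x)\,dx=\gamma(1-\delta)+e^{r-1}-e^{\gamma-1}=\delta-1+e^{r-1}\qquad\text{for }r\in[\gamma,1].
\end{equation}
For each agent $a$, let
\[
\rho_a(\mu)=\int_0^1g(x)\,\one\{a\text{ is matched on }(x,\mu_{-a})\}\,dx .
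\]
Let $\rho_o(\mu)=1-g(r)$ if item $o$ is matched to an agent of rank $r$, and $\rho_o(\mu)=0$ if $o$ is unassigned. By Fubini's theorem $\EE[\rho_a]=\EE[g(\mu_a)\one\{a\text{ is matched}\}]$. Thus $\sum_a\rho_a+\sum_o\rho_o$ has expectation $\EE[\usw(X)]$.

We check that $\rho_a+\rho_o\ge\delta$ for every $\mu$ and every edge $(o,a)$.
\begin{itemize}
\item If $o$ is unassigned, then $F_o(\mu)=\emptyset$. Lemma~\ref{lem:mono} applies to every $x$, and $\rho_a=\delta$ by~\eqref{eq:g}.
\item If $o$ is matched at rank $r\le\gamma$, then $\rho_o=\delta$.
\item If $o$ is matched at rank $r>\gamma$, then every agent in $F_o(\mu)$ bids zero and has rank at least $r$. Lemma~\ref{lem:mono} applies to every $x<r$. So $\rho_a\ge\delta-1+e^{r-1}$, while $\rho_o=1-e^{r-1}$.
\end{itemize}
Summing over a maximum matching and taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:fair}
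Market Ranking satisfies~\eqref{eq:main}.
\end{lemma}

Fix a class $i$. For each rank vector $\mu$, define a dual solution on the agents $a\in N_i$ and the items $o\in M$ by
\begin{align*}
\pi_a(\mu)&=\int_0^1(1-b(x))\,\one\{a\text{ is matched on }(x,\mu_{-a})\}\,dx,\\
z_o(\mu)&=\begin{cases}\min\{\alpha,\ P_o(\mu)/w_{o,i}\}&\text{if class $i$ is live at $o$},\\0&\text{otherwise.}\end{cases}
\end{align*}
We prove the lemma through three claims. The first says that this solution is feasible for almost every $\mu$. Feasibility in expectation would not be enough, because the bundles in~\eqref{eq:main} depend on $\mu$.

\begin{claim}\label{cl:feasible}
For any fixed multipliers, almost surely $\pi_a+z_o\ge\alpha$ for every edge $(o,a)$ with $a\in N_i$.
\end{claim}
\begin{proof}
Suppose that class $i$ is live at $o$, and fix $\mu$. We may assume $z_o<\alpha$. Then $z_o=P_o/w_{o,i}$, and $z_o=b(\theta)$ for some $\theta\in(0,\gamma]$. For every $x<\theta$, the bid $w_{o,i}b(x)$ exceeds $P_o$, and hence exceeds the bid of every agent in $F_o(\mu)$. Lemma~\ref{lem:mono} and~\eqref{eq:identity} give
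\[
\pi_a\ge\int_0^\theta(1-b(x))\,dx=\alpha-z_o .
\]

Suppose that class $i$ is not live at $o$. Then, almost surely, $\mu_a<\gamma$ implies that $a$ is matched before $o$ arrives. By Fubini's theorem, for almost every $\mu_{-a}$, agent $a$ is matched on $(x,\mu_{-a})$ for almost every $x<\gamma$. Thus $\pi_a\ge\int_0^\gamma(1-b(x))\,dx=\alpha$ almost surely.
\end{proof}

The second claim splits the value of the class into the agents' dual variables and the utilities.

\begin{claim}\label{cl:value}
For any fixed multipliers, $\EE[V_i(X)]=\sum_{a\in N_i}\EE[\pi_a]+\sum_{o\in M}u_{o,i}$.
\end{claim}
\begin{proof}
If $o$ is matched to $a\in N_i$, then $b(\mu_a)=v_{o,i}$. Therefore
\[
V_i(X)=\sum_{a\in N_i}(1-b(\mu_a))\,\one\{a\text{ is matched}\}+\sum_{o\in M}v_{o,i}\,\one\{o\in Y_i\}.
\]
Take expectations, and apply Fubini's theorem to the first sum.
\end{proof}

The third claim says that the utilities pay for the bundle of any class. This is the only place where the market is used.

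\begin{claim}\label{cl:cost}
Under Market Ranking, $\EE[z_o\one\{o\in Y_j\}]\le u_{o,i}$ for every item $o$ and every $j\in[k]$.
\end{claim}
\begin{proof}
If class $i$ is not live at $o$, then $z_o=0$. Otherwise $s_{o,j}\le1=s_{o,i}$, and so
\[
\EE[z_o\one\{o\in Y_j\}]\le\frac{\EE[P_o\one\{o\in Y_j\}]}{w_{o,i}}=\frac{s_{o,j}}{w_{o,i}}\le\frac{s_{o,i}}{w_{o,i}}=u_{o,i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fair}]
An unassigned item has $z_o=0$. By Claim~\ref{cl:feasible} and Proposition~\ref{prop:dual}, almost surely
\begin{equation}\label{eq:pointwise}
\alpha\,V_i^*\Big(y_0+\sum_{j\in[k]}q_jy_j\Big)\le\sum_{a\in N_i}\pi_a+\sum_{j\in[k]}q_j\sum_{o\in M}z_o\one\{o\in Y_j\}.
\end{equation}
By Claim~\ref{cl:cost}, the right-hand side has expectation at most $\sum_a\EE[\pi_a]+\sum_ou_{o,i}$. This equals $\EE[V_i(X)]$ by Claim~\ref{cl:value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
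The algorithm is well defined by Lemma~\ref{lem:market}. Lemmas~\ref{lem:usw} and~\ref{lem:fair} give the welfare bound and~\eqref{eq:main}. Taking $q$ uniform on $S$ and dropping $y_0$ gives strict CEF, which includes CEF. Taking $q$ uniform on $[k]$ gives $y_0+\sum_jq_jy_j\ge\one/k$, so CPROP and CMMS follow from~\eqref{eq:prop}.
\end{proof}

\subsection{Impossibility Results}
At $\gamma=1$, Theorem~\ref{thm:main} is optimal for CPROP, CMMS and strict CEF. Part (a) below is the upper-triangular bound of~\cite{KVV}, applied to class fairness in~\cite{HHIS}. We include its proof because part (b) uses the same instance.

\begin{theorem}\label{thm:ub}
Let $\alpha>1-\frac1e$. The following hold for randomized online algorithms, even with divisible items.
\begin{enumerate}
\item[(a)] For every $k\geq 1$, no algorithm for $k$ classes is $\alpha$-CMMS or $\alpha$-CPROP.
\item[(b)] For all sufficiently large $k$, no non-wasteful algorithm for $k$ classes is strictly $\alpha$-CEF.
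\end{enumerate}
\end{theorem}
\begin{proof}
Take $\ell$ classes of $m$ agents each, and order each class independently and uniformly at random. In round $t=1,\dots,m$, there arrive $\ell$ items that are liked by the agents in positions $t,\dots,m$ of each of these classes.

Given everything that the algorithm has seen through round $t$, the agent in position $p\ge t$ of a class is uniform among the $m-t+1$ remaining agents of that class. So in round $t$, the $\ell$ agents in position $p$ receive expected total load at most $\ell/(m-t+1)$. The average expected value of the $\ell$ classes is thus at most
\[
\sum_{p=1}^m\min\Big\{1,\sum_{t=1}^p\frac1{m-t+1}\Big\}=m\int_0^1\min\{1,-\ln(1-x)\}\,dx+o(m)=\Big(1-\frac1e\Big)m+o(m).
\]
Fix orderings and a class $i$ for which $\EE[V_i(X)]$ is at most this amount.

For (a), let $k=\ell$. Match the items of round $t$ to the agents in position $t$. Every bundle then contains one item of each round and is worth $m$ to class $i$. Hence $\mms_i=\prop_i=m$, and we let $m\to\infty$.

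For (b), let $k=\ell+1$, where the extra class has $\ell m$ agents who like every item. The bound above still holds for some class $i\le\ell$. A non-wasteful algorithm assigns every item in full, so the average bundle of $S=[k]\setminus\{i\}$ is $(\one-y_i)/\ell$. This bundle has mass at most $1$ in each round $t$, which class $i$ can give to its agent in position $t$. Its optimistic value is therefore $m-V_i(X)/\ell\ge(1-1/\ell)m$. Letting $m\to\infty$ bounds the ratio by $(1-\frac1e)/(1-\frac1\ell)$, which is less than $\alpha$ for large $\ell$.
\end{proof}

The market also cannot be replaced by a uniformly random choice of class. The following example is modeled on the instances of Mehta and Panigrahi~\cite{MP} for stochastic rewards.

\begin{proposition}\label{prop:uniform}
Suppose that an algorithm gives each indivisible item to a class chosen uniformly, with fresh randomness, among the classes that contain an unmatched neighbor. Whatever it does within the class, its CPROP ratio is at most $1-\frac3{4e}-\frac3{4e^2}<0.623$.
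\end{proposition}
\begin{proof}
Class $1$ has two agents. Each of the other $k-1$ classes has $2k$ agents who like every item. First come $k$ items liked by both agents of class $1$, and then $k$ items liked by one of the two, chosen uniformly at random. Giving each class one item of each kind shows that $\prop_1=2$.

Whenever class $1$ can take an item, it receives it with probability $1/k$. As $k\to\infty$, it gets zero, one or two items of the first kind with probabilities $\frac1e$, $\frac1e$ and $1-\frac2e$. So its expected value tends to
\[
\frac1e\Big(1-\frac1e\Big)+\frac1e\Big(1+\frac12\Big(1-\frac1e\Big)\Big)+2\Big(1-\frac2e\Big)=2-\frac3{2e}-\frac3{2e^2}.\qedhere
\]
\end{proof}

\section{Envy-Freeness of the Expected Matching}\label{sec:mean}
We now ask that the expected matching be approximately envy-free. For two classes we determine the optimal ratio.

\subsection{Two-Class Algorithm}

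\begin{theorem}\label{thm:mean}
Let $k=2$. For every $\gamma\in[0,1]$, there is a non-wasteful randomized online algorithm for indivisible items that is $(1-e^{-\gamma})$-mean-CEF and $\left(1-\frac{e^{\gamma-1}}{1+\gamma}\right)$-USW.
\end{theorem}

We keep the matching rule and change the multipliers. Write $p_{o,j}=\Pr[o\in Y_j]$.

\begin{lemma}\label{lem:two}
Let $k=2$. For any multipliers of the earlier items, there are multipliers for $o$ such that $p_{o,j}\,\EE[P_o]\le s_{o,i}$ whenever class $i$ is live and $j\ne i$.
\end{lemma}
\begin{proof}
We drop the subscript $o$ and note that $\EE[P]=s_1+s_2$. If at most one class is live, any multipliers work. Suppose that both are live. Let $w=(\lambda,1-\lambda)$ for $\lambda\in(0,1)$, and put $\sigma(\lambda)=s_1/(s_1+s_2)$. As in Lemma~\ref{lem:market}, positive ties have probability zero at each fixed $\lambda$. So the recipient of $o$ is almost surely constant in a neighborhood of $\lambda$. By dominated convergence, $\sigma$ and $p_2$ are continuous.

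We have $s_1\le\lambda$ and $s_1+s_2\ge(1-\lambda)\EE[v_2]$, so $\sigma\to0$ as $\lambda\to0$. If $v_2(\mu)>0$, then class $2$ wins on $\mu$ for all small $\lambda$, so $\liminf_{\lambda\to0}p_2\ge\Pr[v_2>0]>0$. Symmetrically, as $\lambda\to1$ we have $\sigma\to1$ and $\limsup p_2\le1-\Pr[v_1>0]<1$. Hence $\sigma=p_2$ for some $\lambda$. At this point $p_2\EE[P]=s_1$ and $p_1\EE[P]\le(1-\sigma)\EE[P]=s_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Choose the multipliers by Lemma~\ref{lem:two}. They do not depend on the realized ranks, so Lemma~\ref{lem:usw} gives the welfare bound. Fix $i\ne j$. By Claim~\ref{cl:feasible}, the expectations $\EE[\pi_a]$ and $\EE[z_o]$ satisfy the hypothesis of Proposition~\ref{prop:dual}. Therefore
\[
(1-e^{-\gamma})\,V_i^*(\EE[y_j])\le\sum_{a\in N_i}\EE[\pi_a]+\sum_{o\in M}p_{o,j}\,\EE[z_o].
\]
If class $i$ is live at $o$, then $p_{o,j}\EE[z_o]\le p_{o,j}\EE[P_o]/w_{o,i}\le u_{o,i}$. Otherwise $z_o=0$. Claim~\ref{cl:value} completes the proof.
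\end{proof}

\subsection{Impossibility Result}
In the two-class instances of~\cite{HJSSS}, one class has a triangular structure and the other likes every item. We give both classes a triangular structure and let each one shrink at the rate at which the other class receives items.

\begin{theorem}\label{thm:mean-ub}
For every $k\ge2$ and $\alpha>1-\frac1e$, no non-wasteful randomized online algorithm is $\alpha$-mean-CEF, even with divisible items. In particular, no deterministic non-wasteful algorithm for divisible items is $\alpha$-CEF.
\end{theorem}
\begin{proof}
Fix a non-wasteful algorithm. Classes $1$ and $2$ each have $m$ \emph{main} agents and $m$ \emph{reserve} agents, and the other classes like nothing. The construction uses only the expected behavior of the algorithm on the items defined so far, so it produces a fixed instance. Let $c_i$ be the current expected value of class $i$.

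In the first phase we maintain sets $A_1$ and $A_2$, which initially consist of the main agents of the two classes. Each item is liked exactly by $A_1\cup A_2$. After each item, for both choices of $\{i,j\}=\{1,2\}$, if $\lfloor c_j\rfloor$ has increased, we remove from $A_i$ an agent of least expected load. An item raises $c_j$ by at most $1$, and $c_j\le m$ during this phase. Hence
\[
|A_i|=m-\lfloor c_j\rfloor
\]
whenever an item arrives. The phase ends once $2m$ consecutive items pass without a removal. This happens eventually, since there are at most $2m$ removals. At that point all agents of $A_1\cup A_2$ are saturated with probability one. Otherwise, by non-wastefulness, the last $2m$ items would have been assigned in full to at most $2m$ agents without saturating all of them.

\begin{claim}\label{cl:potential}
At the end of the first phase, $\min\{c_1,c_2\}\le(1-\frac1e)(m+2)$.
\end{claim}
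\begin{proof}[Proof of Claim~\ref{cl:potential}]
Let $\Delta_i$ be the increase of $c_i$ caused by an item. The item raises the average expected load of $A_i$ by $\Delta_i/|A_i|$. A removal that leaves $A_i$ nonempty does not lower this average, and the average never exceeds $1$. Thus
\begin{equation}\label{eq:levels}
\sum_{\text{items}}\frac{\Delta_i}{|A_i|}\le1\qquad(i=1,2).
\end{equation}
If $A_i=\emptyset$, then $\Delta_i=0$ and we read the term as $0$.

Let $\xi_i=m+2-c_i$, and let $(\xi_1,\xi_2)$ move along a straight segment during each item. If $c_j$ denotes the value before the item, then $\xi_j\ge m+1-c_j\ge|A_i|$ along the segment. For $x,y>0$, define
\[
H(x,y)=2\ln\max\{x,y\}+\frac{\min\{x,y\}}{\max\{x,y\}}.
\]
For $x\ge y$ we have $\partial_xH=2/x-y/x^2\le1/y$, because $(x-y)^2\ge0$, and $\partial_yH=1/x$. The two derivatives agree on the diagonal. By symmetry, $H$ is continuously differentiable, with $\partial_xH\le1/y$ and $\partial_yH\le1/x$ everywhere.

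It follows that an item decreases $H(\xi_1,\xi_2)$ by at most $\Delta_1/|A_1|+\Delta_2/|A_2|$. By~\eqref{eq:levels}, the total decrease is at most $2$. The initial value is $2\ln(m+2)+1$, and the final value is at most $2\ln\max\{\xi_1,\xi_2\}+1$. Hence $\max\{\xi_1,\xi_2\}\ge(m+2)/e$ at the end, as claimed.
\end{proof}

Say that class $1$ attains the minimum. In the second phase, $|A_1|$ items arrive that are liked by $A_1$ and by the reserve agents of class $2$. Since $A_1$ is saturated, non-wastefulness gives these items in full to class $2$. The value of class $1$ does not change.

It remains to show that $V_1^*(\EE[y_2])\ge m$. List the first-phase mass of $\EE[y_2]$ in order of arrival and cut it into pieces of mass $1$. The number of complete pieces equals the number of agents removed from $A_1$. The $r$-th piece arrived before the $r$-th removal, so it can be assigned to the $r$-th removed agent. The items of the second phase saturate the agents still in $A_1$. Thus $\alpha$-mean-CEF would imply $\alpha m\le(1-\frac1e)(m+2)$, which fails for large $m$.
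\end{proof}

\section{Discussion \& Open Questions}\label{sec:discuss}
Market Ranking gives indivisible items the guarantees that were proved for divisible items in~\cite{HHIS,BS}. With randomization, indivisibility has no effect on the optimal ratios for proportionality, maximin share fairness and strict envy-freeness. Appendix~\ref{app:weights} shows a more general fact: for any positive shares of the items, revealed online, every class can simultaneously obtain a $1-\frac1e$ fraction of the offline value of its share.

Three questions remain open. (1) Can a randomized non-wasteful algorithm exceed $1-\frac1e$ for ordinary CEF? Theorem~\ref{thm:mean-ub} shows that it would have to exploit the gap between $\EE[V_i^*(y_j)]$ and $V_i^*(\EE[y_j])$. (2) Does Theorem~\ref{thm:mean} extend to three or more classes? (3) What is the best welfare ratio for indivisible items at a given level of fairness? We do not claim that the curve in Figure~\ref{fig:curve} is optimal for $\gamma>0$.

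\appendix
\section{Appendix}

\subsection{Polynomial Running Time}\label{app:time}
The exact multipliers are defined through integrals over $[0,1]^N$. We show that sampling suffices. We count arithmetic operations, evaluating $b$ and drawing a uniform rank as single steps.

\begin{theorem}\label{thm:time}
For every $\gamma\in[0,1]$ and $\epsilon\in(0,1)$, Theorem~\ref{thm:main} holds with $1-e^{-\gamma}-\epsilon$ in place of $1-e^{-\gamma}$, and with the same USW ratio, for an algorithm that processes the $t$-th item in time polynomial in $n$, $t$ and $1/\epsilon$.
\end{theorem}
\begin{proof}
Let $\alpha=1-e^{-\gamma}$. We may assume $\alpha>\epsilon$, since otherwise all multipliers can be set to $1$. Let $o$ be the $t$-th item, and put
\[
\eta=\eta_t=\frac{\epsilon^2}{10kt^2},\qquad\kappa=\frac{\eta^2}{4n^2}.
\]
We drop the subscript $o$ from multipliers, utilities and spending. Call $w\in[1,\infty)^k$ \emph{good} if every class $j$ has $s_j\le1+\eta$ and, in addition, has $s_j\ge1-\eta$ or $w_j\ge1/\eta$.

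\medskip\noindent\emph{Finding good multipliers.}
Start with $w=\one$ and repeat the following step. Estimate every $s_j$ by simulating the first $t$ items on fresh rank vectors, using the stored multipliers of the earlier items. If some class $j$ has $w_j<1/\eta$ and an estimate below $1-\eta/2$, increase $w_j$ by $\kappa$ for one such class. Otherwise stop.

There are at most $k/(\eta\kappa)+1$ steps, and every sample lies in $[0,1+1/\eta]$. By Hoeffding's inequality and a union bound, polynomially many samples make all estimates accurate to within $\eta/2$ with probability at least $1-\eta$. Suppose that they are accurate. At termination each class then has $s_j\ge1-\eta$ or $w_j\ge1/\eta$.

We show that $s_j\le1+\eta$ throughout. This holds initially, and increasing $w_j$ cannot increase the spending of another class. We increase $w_j$ only when $s_j<1$. The increase changes the recipient of $o$ only if there are an agent $a\in N_j$ with $b(\mu_a)>0$ and an agent outside $N_j$ whose bid $B$ satisfies
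\[
w_jb(\mu_a)\le B\le(w_j+\kappa)b(\mu_a).
\]
This places $b(\mu_a)$ in the interval $[B/w_j-\kappa,\,B/w_j]$. The bid $B$ is independent of $\mu_a$, and $|b'|\ge1/e$ on $(0,\gamma)$. So this event has probability at most $e\kappa$ for each pair of agents, and $u_j$ grows by at most $en^2\kappa$. Since $u_j\le1$, the new spending is at most $1+en^2\kappa/\eta+\kappa\le1+\eta$. Hence the final multipliers are good.

\medskip\noindent\emph{Guarantees.}
The multipliers of all items are independent of the true ranks $\mu$. After conditioning on them, Lemma~\ref{lem:usw}, Claims~\ref{cl:feasible} and~\ref{cl:value}, and~\eqref{eq:pointwise} hold unchanged. Fix a class $i$. If the multipliers of $o$ are good, then for every $j$,
\[
\EE_\mu[z_o\one\{o\in Y_j\}]\le\frac{1+\eta}{w_i}\le u_i+2\eta.
\]
The last inequality holds both when $s_i\ge1-\eta$ and when $w_i\ge1/\eta$. If the multipliers are not good, which has probability at most $\eta$, the left-hand side is at most $1$. Averaging over the multipliers, we get for every $q$
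\[
\alpha\,\EE\Big[V_i^*\Big(y_0+\sum_jq_jy_j\Big)\Big]\le\EE[V_i(X)]+3\sum_{t\ge1}\eta_t\le\EE[V_i(X)]+\frac{\epsilon^2}{2k}.
\]
If class $i$ likes no item, there is nothing to prove. Otherwise $V_i^*(\one/k)\ge1/k$, and uniform $q$ gives $\EE[V_i(X)]\ge\frac\epsilon k-\frac{\epsilon^2}{2k}\ge\frac\epsilon{2k}$. The additive error is thus at most $\epsilon\,\EE[V_i(X)]$, and~\eqref{eq:main} holds with ratio $\alpha/(1+\epsilon)\ge\alpha-\epsilon$.
\end{proof}

\subsection{Weighted Agents and Unequal Shares}\label{app:weights}
Suppose that each agent $a$ has a weight $\omega_a>0$, and that $V_i$ and $V_i^*$ count each unit of load on $a$ with weight $\omega_a$. Suppose also that each item $o$ arrives with positive \emph{shares} $\sigma_{o,1},\dots,\sigma_{o,k}$ that sum to at most $1$. The shares are part of the instance. Write $\sigma_i=(\sigma_{o,i})_{o\in M}$.

\begin{theorem}\label{thm:weights}
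There is a non-wasteful randomized online algorithm for indivisible items such that
\[
\EE[V_i(X)]\ge\Big(1-\frac1e\Big)V_i^*(\sigma_i)\qquad\text{for every class }i.
\]
If all shares equal $1/k$, it also satisfies~\eqref{eq:main} with $\gamma=1$.
\end{theorem}

For $k=1$, this is the theorem of Aggarwal et al.~\cite{AGKM}.

\begin{proof}
Let $\gamma=1$ and $\alpha=1-\frac1e$. Agent $a\in N_i$ now bids $w_{o,i}\,\omega_ab(\mu_a)$, and $v_{o,i}$ is the maximum of $\omega_ab(\mu_a)$ over $F_o(\mu)\cap N_i$. In the proof of Lemma~\ref{lem:market}, replace $\ln w_i$ by $\sigma_{o,i}\ln w_i$. The values remain bounded, so the same argument gives multipliers with $s_{o,i}=\sigma_{o,i}$ for all live classes. In particular, $\EE[P_o]=\sum_js_{o,j}\le1$. Lemma~\ref{lem:mono} is unchanged.

Fix a class $i$. Multiply each $\pi_a$ by $\omega_a$. Let $z_o=P_o/w_{o,i}$ if class $i$ is live at $o$, and $z_o=0$ otherwise. We claim that almost surely $\pi_a+z_o\ge\alpha\omega_a$ on every edge $(o,a)$ with $a\in N_i$. If class $i$ is live and $z_o<\alpha\omega_a$, choose $\theta$ with $\omega_ab(\theta)=z_o$. With any rank $x<\theta$, agent $a$ would bid more than $P_o$, so Lemma~\ref{lem:mono} and~\eqref{eq:identity} give $\pi_a\ge\alpha\omega_a-z_o$. If class $i$ is not live, then $\pi_a\ge\alpha\omega_a$ almost surely, as in Claim~\ref{cl:feasible}.

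Claim~\ref{cl:value} holds as before, by splitting the weight of a matched agent into $\omega_a(1-b(\mu_a))$ and $\omega_ab(\mu_a)$. When class $i$ is live at $o$, we have $\sigma_{o,i}\EE[z_o]\le\sigma_{o,i}/w_{o,i}=u_{o,i}$. Weak duality for weighted matching now gives
\[
\alpha V_i^*(\sigma_i)\le\sum_{a\in N_i}\EE[\pi_a]+\sum_{o\in M}\sigma_{o,i}\EE[z_o]\le\sum_{a\in N_i}\EE[\pi_a]+\sum_{o\in M}u_{o,i}=\EE[V_i(X)].
\]
If the shares are equal, all live classes spend the same amount. Claim~\ref{cl:cost} and the proof of Lemma~\ref{lem:fair} then apply and give~\eqref{eq:main}.
\end{proof}

\end{document}
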